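\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theoremA}{Theorem}
\newtheorem{corA}[theoremA]{Corollary}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\bd}{\boldsymbol\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\otimes}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Kra\'skiewicz--Pragacz filtrations for transparent diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

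\begin{abstract}
Schubert polynomials are the characters of the flagged Schur modules of Rothe diagrams. Anderson showed that the Nadeau--Spink--Tewari recursion for these characters holds for the larger class of transparent diagrams, and conjectured that the character of every transparent diagram is Schubert positive. We prove this conjecture and lift it to modules: the module over the Borel subgroup attached to a transparent diagram has a filtration by Kra\'skiewicz--Pragacz modules. The multiplicities count explicit chains of permutations. The same results hold for all diagrams whose columns are intervals, and for Rothe diagrams with arbitrary one-box columns added. The proof combines a structure theorem for transparent diagrams with divided difference functors.
\end{abstract}

\maketitle
{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

The Schubert polynomials $\fS_w$ of Lascoux and Sch\"utzenberger \cite{LS} form a basis of the ring $\Z[x_1,x_2,\dots]$ indexed by permutations. Nadeau, Spink and Tewari \cite{NST} found that they satisfy the recursion
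\[
\fS_w=R_1\fS_w+\sum_{w(k)>w(k+1)}x_k\,R_{k+1}\fS_{ws_k},
\]
where $R_k$ sends $x_k$ to $0$ and $x_i$ to $x_{i-1}$ for $i>k$. Schubert polynomials are also characters. A diagram $D$ is a finite family of finite sets of positive integers, called columns. It defines a cyclic module $M_D$ over the group of upper triangular matrices, whose character $\chi_D$ is that of the flagged Schur module of $D$. For the Rothe diagram of $w$ one gets the Kra\'skiewicz--Pragacz (KP) module $\cS_w$, and $\ch\cS_w=\fS_w$ \cite{KP}.

Anderson \cite{An} explained the recursion by a filtration of these modules. His argument applies to a recursively defined class of diagrams, which he called transparent (see Definition~\ref{def:transparent}). For a transparent diagram it gives
\begin{equation}\label{eq:An}
\chi_D=R_1\chi_D+\sum_{k\text{ a descent of }D}x_k\,R_{k+1}\chi_{s_kD}.
\end{equation}
He conjectured that these characters are nonnegative combinations of Schubert polynomials. This is not visible in \eqref{eq:An}, since multiplication by $x_k$ does not preserve Schubert positivity.

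Two earlier results are close to this question. Magyar \cite{M} and Reiner--Shimozono \cite{RS} computed $\chi_D$ for \%-avoiding diagrams in terms of Demazure operators and key polynomials. However, transparent diagrams need not be \%-avoiding, and \%-avoiding diagrams need not have Schubert positive characters (see Appendix~\ref{sec:examples}). Watanabe \cite{W1,W2} studied KP modules as the standard objects of a highest weight category and proved that their tensor products have filtrations by KP modules. Such filtrations are called KP filtrations. For arbitrary diagrams even much weaker filtration statements fail; see the discussion in \cite{H}.

This leaves two problems. The first is to describe transparent diagrams without reference to the recursion. The second is to find a condition on $D$ that guarantees a KP filtration of $M_D$. We use one notion for both. A \emph{quasi-Rothe} diagram (Definition~\ref{def:qR}) is, roughly speaking, built row by row: each new row puts a box in the longest of the columns still in use, and a retiring column marks the threshold length. For $d\in\Z_{\ge0}^n$, let $D\langle d\rangle$ be the diagram obtained from $D$ by adding $d_i$ copies of the column $\{i\}$ for each $i$.

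\begin{theoremA}[Theorem \ref{thm:structure}]\label{thm:A}
Every transparent diagram has the form $D\langle d\rangle$ with $D$ quasi-Rothe.
\end{theoremA}

A quasi-Rothe diagram with rows $1,\dots,n$ comes with integers $1\le p_m\le m$ and partitions $\lambda^{(m)}$, for $1\le m\le n$. Let $\partial_k$ be the divided difference operators and $h_j$ the complete symmetric polynomials.

\begin{theoremA}[Theorem \ref{thm:main}]\label{thm:B}
Let $D$ be quasi-Rothe and $d\in\Z_{\ge0}^n$. Then $M_{D\langle d\rangle}$ has a KP filtration, and
\[
\chi_{D\langle d\rangle}=\Theta_1\Theta_2\cdots\Theta_n\bigl(x_1^{n-1}x_2^{n-2}\cdots x_{n-1}\bigr),
\]
where $\Theta_m(f)=\partial_{m-1}\cdots\partial_{p_m}\bigl(h_{d_m}(x_1,\dots,x_{p_m})\,x^{\lambda^{(m)}}f\bigr)$.
\end{theoremA}

Together the two theorems prove Anderson's conjecture, with a rule for the coefficients.

\begin{corA}[Corollaries \ref{cor:rule} and \ref{cor:Anderson}]
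If $D$ is transparent, then $M_D$ has a KP filtration and $\chi_D$ is Schubert positive. The coefficient of $\fS_w$ in $\chi_D$ counts explicit chains of permutations ending at $w$.
\end{corA}

Theorem~\ref{thm:B} covers many diagrams that are not transparent.

\begin{corA}[Corollary \ref{cor:more}]
Let $D$ be a diagram whose columns are intervals, or a Rothe diagram in which columns may be repeated. Then $M_{D\langle d\rangle}$ has a KP filtration for every $d$.
\end{corA}

The duals of the modules $M_{D\langle d\rangle}$ are the graded components of the ideal generated by the flagged Schur module of $D$ in the coordinate ring of triangular matrices. We therefore also obtain a filtration of this ideal (Corollary~\ref{cor:ideal}).

We briefly describe the proofs. For Theorem~\ref{thm:A} we follow a few particular branches of the recursion, the main one being the branch in which a single row slides down. For Theorem~\ref{thm:B} we sort the first $m$ rows of the diagram, as in the algorithms of \cite{M,RS}, and twist by the staircase weight $(m-1,\dots,1,0)$. In this position, adding one-box columns amounts to tensoring with a symmetric power, so Watanabe's theorem applies. The twist also turns the Demazure functors that undo the sorting into divided difference functors, which preserve KP filtrations. It remains to check that these functors produce the cyclic module $M_{D\langle d\rangle}$ and nothing larger. For this we carry along an embedding whose cokernel has a KP filtration, of the kind constructed for Rothe diagrams in \cite{W2}.

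Section~\ref{sec:comb} contains the combinatorics of diagrams and the proof of Theorem~\ref{thm:A}. Section~\ref{sec:KP} treats KP filtrations and divided difference functors. Theorem~\ref{thm:B} and its consequences are proved in Section~\ref{sec:main}. Appendix~\ref{sec:examples} works out several examples.

\section{Combinatorics}\label{sec:comb}

We write $[m]=\{1,\dots,m\}$, $[0]=\emptyset$ and $[i,j]=\{i,\dots,j\}$. A \emph{diagram} is a finite family of finite subsets of $\Z_{>0}$, its \emph{columns}. Columns may be repeated, their order is irrelevant, and empty columns are discarded. A column $a$ has a box in row $i$ if $i\in a$. The main result of this section is Theorem~\ref{thm:structure}.

\subsection{Transparent diagrams}
The next two definitions are due to Anderson \cite{An}; the wording is ours.

\begin{dfn}\label{def:descent}
A column $a$ is \emph{$k$-full} if $k\in a$ implies $k+1\in a$. A diagram is $k$-full if all its columns are.

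An integer $k$ is a \emph{descent} of $D$ if there is a column $c$ with $\max c=k$ such that $a\cap[k]\subseteq c$ for every column $a$ that is not $k$-full. We call $c$ the \emph{border column} at $k$; it is unique as a set. The diagram $s_kD$ is obtained by deleting $k$ from $c$ and then interchanging rows $k$ and $k+1$.
\end{dfn}

\begin{dfn}\label{def:transparent}
A diagram $D$ is \emph{clear} if, for every $k$, either $D$ is $k$-full or $k$ is a descent of $D$. It is \emph{transparent} if it is clear and $s_kD$ is transparent for every descent $k$. In particular, the empty diagram is transparent.
\end{dfn}

Thus, whenever some column of a transparent diagram is not $k$-full, we may apply the move $s_k$. The result is a transparent diagram with one box fewer. We keep the names of the columns when we apply moves.

\begin{lem}\label{lem:sort}
Let $D$ be transparent and $m\ge1$. Some sequence of moves $s_k$ with $k<m$ leads to a diagram in which every column meets $[m]$ in a final segment of $[m]$, possibly empty. These moves act on all columns $a$ with $\max a>m$ by one and the same permutation of $[m]$.

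In particular, the sets $a\cap[m]$, where $a$ runs over the columns of $D$ with $\max a>m$, are totally ordered by inclusion.
\end{lem}
\begin{proof}
As long as the diagram is not $k$-full for some $k<m$, apply $s_k$. The process stops because the number of boxes decreases. The last diagram is $k$-full for all $k<m$, which is the first claim. A column with $\max a>m$ is never the border column of such a move, so it loses no boxes. The last claim follows because final segments are nested.
\end{proof}

By definition, the border column contains the upper parts of the columns that are not $k$-full. In a transparent diagram there is also an inclusion in the other direction.

\begin{lem}\label{lem:border}
Let $D$ be transparent, let $k$ be a descent with border column $c$, and let $a$ be a column containing $k$ and $k+1$. Then $c\subseteq a$.
\end{lem}
\begin{proof}
Suppose that $c\not\subseteq a$. Then $k\ge2$. Apply the moves of Lemma~\ref{lem:sort} with $m=k-1$. They do not change rows $k$ and $k+1$, and they act on all columns containing $k$ by a common permutation of $[k-1]$. Hence $c$ is still the border column at $k$, and we may assume that $c=[g,k]$. Choose $u\in c\setminus a$, so that $g\le u<k$.

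Apply $s_k$, and keep applying $s_k$ until the diagram is $k$-full. The first move turns $c$ into $[g,k-1]$, and the others do not affect it. The column $a$ contains $k$ and $k+1$, so it does not change. Now every column containing $k$ contains $k+1$.

Next apply $s_{k-1},s_{k-2},\dots,s_u$ in this order. These moves are available: by descending induction on $j$, just before the move $s_j$ the column $c$ contains $[g,j]$ and does not contain $j+1$. The moves carry row $k$ to position $u$ without deleting any of its boxes. They carry row $u$ to position $u+1$, and they do not touch row $k+1$.

In the resulting diagram $a$ contains $u$ and does not contain $u+1$, so the diagram is not $u$-full. On the other hand, every column containing $u$ contains $k+1$. So no column has maximum $u$, and $u$ is not a descent. This contradicts transparency.
\end{proof}

\subsection{Quasi-Rothe diagrams}
Fix $n$ such that all columns under consideration lie in $[n]$. Let $\ve_1,\dots,\ve_n$ be the standard basis of $\Z^n$, and put $\omega_l=\ve_1+\dots+\ve_l$.

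\begin{dfn}\label{def:qR}
A \emph{schedule} of $D$ consists of positive integers $p_1,\dots,p_n$ and of an integer $\tau(a)$ for each column $a$, with $\max a\le\tau(a)\le n$, such that the following hold for all $m\in[n]$.
\begin{itemize}
\item[(S1)] If $\tau(a)\ge m$, then $m\in a$ if and only if $|a\cap[m]|\ge p_m$.
\item[(S2)] If $p_m>1$, then there is a column $c_m$ with $\tau(c_m)=m-1$ and $|c_m|=p_m-1$.
\end{itemize}
A diagram is \emph{quasi-Rothe} if it has a schedule.
\end{dfn}

Condition (S2) implies $p_m\le m$. We fix a choice of the columns $c_m$ and call the other columns \emph{free}. Define the partitions
\begin{equation}\label{eq:lambda}
\lambda^{(m)}=\sum_{a\text{ free},\ \tau(a)=m}\omega_{|a|},\qquad 0\le m\le n.
\end{equation}
In particular, $\lambda^{(0)}=0$.

\begin{example}\label{ex:Rothe}
Let $S^{(n)}_\infty$ be the set of finitely supported permutations $w$ of $\Z_{>0}$ with $w(n+1)<w(n+2)<\cdots$. The Rothe diagram $D(w)$ of such a permutation has the columns
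\[
a_j=\{i:\ i<w^{-1}(j),\ w(i)>j\}\subseteq[n].
\]
Put $\tau(a_j)=\min(n,w^{-1}(j)-1)$ and $p_m=\#\{i\le m: w(i)\ge w(m)\}$. If $\tau(a_j)\ge m$, then $a_j\cap[m]=\{i\le m:w(i)>j\}$, which gives (S1). Condition (S2) holds with $c_m=a_{w(m)}$. So $D(w)$ is quasi-Rothe.
\end{example}

\begin{example}\label{ex:other}
A diagram whose columns are intervals is quasi-Rothe, with $\tau(a)=\max a$ and all $p_m=1$. Repeating a column of a quasi-Rothe diagram gives a quasi-Rothe diagram: the new copy receives the same value of $\tau$.
\end{example}

\subsection{Transparent diagrams and quasi-Rothe diagrams}
We say that a column $b$ \emph{skips} row $m$ if $\min b<m<\max b$ and $m\notin b$. A row is \emph{skipped} if some column skips it. Rows $1$ and $n$ are never skipped.

\begin{thm}\label{thm:structure}
Let $D$ be transparent. Let $D_0$ be obtained from $D$ by removing all columns $\{m\}$ such that row $m$ is skipped. Then $D_0$ is quasi-Rothe.
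\end{thm}
\begin{proof}
Consider a maximal interval $[r+1,t]$ of skipped rows. Row $r$ is not skipped. We first prove two facts.
\begin{itemize}
\item[(i)] If $r<m\le t$, then no column of $D_0$ has minimum $m$.
\item[(ii)] If $r\le m\le t$ and $\min a\le m\le\max a$ for a column $a$ of $D_0$, then $r\in a$.
\end{itemize}
For (i), suppose that $\min a=m$. Since $a$ belongs to $D_0$, we have $\max a>m$. If $b$ skips row $m$, then $a\cap[m]=\{m\}$ and $b\cap[m]$ are nonempty and disjoint. This contradicts Lemma~\ref{lem:sort}. For (ii), note that (i) gives $\min a\le r\le\max a$. Since row $r$ is not skipped, $r\in a$.

Now we slide row $r$ down. Put $D^{r}=D$. For $m=r+1,\dots,t$ we construct $D^m=s_{m-1}D^{m-1}$ and a column $c_m$. Inductively, $D^{m-1}$ is obtained from $D$ by deleting $r$ from $c_{r+1},\dots,c_{m-1}$ and then permuting the rows $r,\dots,m-1$ cyclically, so that row $r$ goes to position $m-1$.

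Let $b$ skip row $m$ in $D$. By (ii) it contains $r$. It has lost no box, because $\max b>m$. So in $D^{m-1}$ it contains $m-1$ and not $m$. Hence $m-1$ is a descent of $D^{m-1}$, and we let $c_m$ be its border column. This column has a box in the sliding row, so it differs from $c_{r+1},\dots,c_{m-1}$ and has lost no box so far. As a column of $D$ it satisfies
\begin{equation}\label{eq:cm}
r\in c_m,\qquad \max c_m\le m-1.
\end{equation}
In particular, it belongs to $D_0$.

We do this for each maximal interval of skipped rows, starting each time from $D$. By \eqref{eq:cm}, columns chosen for different intervals have different maxima. So all the columns $c_m$ are distinct members of $D_0$. For a skipped row $m$ put $\tau(c_m)=m-1$ and $p_m=|c_m|+1$. For all other columns put $\tau(a)=\max a$, and for all other rows put $p_m=1$. Condition (S2) holds by construction.

It remains to check (S1). Let $\tau(a)\ge m$. We may assume that $a\cap[m]\neq\emptyset$, since otherwise both conditions in (S1) fail.

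Suppose that row $m$ is not skipped. If $a=c_{m'}$, then $m'>m$, so the whole interval of skipped rows containing $m'$ lies below row $m$. By \eqref{eq:cm} we get $\max a\ge m$. For the other columns $\max a=\tau(a)\ge m$ as well. Thus $m\in a$, as (S1) requires.

Suppose that $m$ lies in a maximal interval $[r+1,t]$ of skipped rows. Then either $\max a\ge m$, or $a=c_{m'}$ with $m<m'\le t$. In both cases $r\in a$, by (ii) or by \eqref{eq:cm}. Since $\tau(a)\ge m$, the column $a$ is not among $c_{r+1},\dots,c_m$. Therefore in $D^{m-1}$ it has lost no box and contains $m-1$. If $m\notin a$, the definition of the border column gives $|a\cap[m]|\le|c_m|<p_m$. If $m\in a$, Lemma~\ref{lem:border} applied to $D^{m-1}$ gives $|a\cap[m]|\ge|c_m|+1=p_m$.
\end{proof}

\section{KP filtrations and divided difference functors}\label{sec:KP}

\subsection{Flagged Schur modules}
Let $B\subset GL_n(\C)$ be the group of upper triangular matrices. All modules in this section are finite-dimensional and rational. Let $E=\C^n$ have the basis $e_1,\dots,e_n$, and let $E_j$ be the $B$-submodule spanned by $e_1,\dots,e_j$. We write $\C_\mu$ for the one-dimensional module of weight $\mu$. We regard $S^dE_j$ as the space of symmetric tensors in $E_j^{\T d}$.

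For a column $a=\{i_1<\dots<i_l\}$ put $e_a=e_{i_1}\wedge\dots\wedge e_{i_l}$. For a diagram $D$ with columns in $[n]$ put
\[
u_D=\bigotimes_{a\in D}e_a\in\bigotimes_{a\in D}\Lambda^{|a|}E,\qquad
M_D=\operatorname{span}(B\,u_D),\qquad \chi_D=\ch M_D .
\]
The polynomial $\chi_D$ does not depend on $n$.

Write $ge_i=\sum_{j\le i}z_{ij}e_j$ for $g\in B$. The coordinates of $gu_D$ are products of minors of the triangular matrix $Z=(z_{ij})$, with one minor on the set of rows $a$ for each $a\in D$. Their span $F_D\subset\C[Z]$ is the flagged Schur module. It is dual to $M_D$, and $\chi_D$ is its Hilbert series when $z_{ij}$ is given the degree $x_j$.

\begin{rem}
In \cite{An} the flagged Schur module is presented by generators and relations, and it maps onto $F_D$. For transparent $D$ one checks as follows that its character $\chi'_D$ equals $\chi_D$. Let $F_D^{(k)}$ be the image of $F_D$ under setting $z_{ii}=0$ for all $i\ge k$; its Hilbert series is $R_k\chi_D$. If $k$ is a descent, the kernel of the surjection $F_D^{(k+1)}\to F_D^{(k)}$ contains a copy of $z_{kk}F^{(k+1)}_{s_kD}$, coming from the minors of the border column that involve $z_{kk}$. So $\chi_D$ is coefficientwise at least the right-hand side of \eqref{eq:An}, while $\chi'_D$ satisfies \eqref{eq:An}. By induction on the number of boxes, $0\le\chi'_D-\chi_D\le R_1(\chi'_D-\chi_D)$. Iterating $R_1$ gives $\chi'_D=\chi_D$.
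\end{rem}

For $1\le k<n$ let $P_k\supset B$ be the minimal parabolic subgroup containing the permutation matrix $s_k$. It preserves $E_j$ for $j\ne k$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item If $D$ is $k$-full, then $M_D$ is stable under $P_k$.
\item Adding a column $[l]$ to $D$ replaces $M_D$ by $M_D\T\C e_{[l]}\simeq M_D\T\C_{\omega_l}$.
\item Suppose that every column of $D$ meets $[p]$ in an initial segment. Then adding $d$ copies of the column $\{p\}$ replaces $M_D$ by $M_D\T S^dE_p$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The matrix unit sending $e_k$ to $e_{k+1}$ kills $u_D$. By the Poincar\'e--Birkhoff--Witt theorem, $u_D$ generates the same space under the Lie algebras of $B$ and of $P_k$.

(2) The line $\C e_{[l]}$ is $B$-stable.

(3) The unipotent upper triangular subgroup of $GL_p\subset GL_n$ fixes $u_D$, and the orbit of $e_p^{\T d}$ under this subgroup spans $S^dE_p$. So the module generated by $u_D\T e_p^{\T d}$ contains $u_D\T S^dE_p$. Since $S^dE_p$ is $B$-stable, it contains $gu_D\T S^dE_p$ for all $g\in B$. The reverse inclusion is clear.
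\end{proof}

\subsection{KP filtrations}
The \emph{KP module} of $w\in S_\infty^{(n)}$ is $\cS_w=M_{D(w)}$. Examples are $\Lambda^lE_j$ for $l\le j$, the modules $S^dE_j$, and $\C_\mu$ for a partition $\mu$. Their Rothe diagrams are a single interval column, a single row, and a Young diagram. A \emph{KP filtration} is a filtration whose subquotients are KP modules. We rely on two theorems.

\begin{thm}[\cite{KP}]\label{thm:KP}
For $w\in S^{(n)}_\infty$ one has $\ch\cS_w=\fS_w$.
\end{thm}

\begin{thm}[\cite{W1,W2}]\label{thm:W}
Tensor products and direct summands of modules with KP filtrations have KP filtrations.
\end{thm}

\begin{dfn}
An inclusion of $B$-modules $M\subseteq N$ is \emph{admissible} if $M$ and $N/M$ have KP filtrations.
\end{dfn}

A composition of admissible inclusions is admissible. By Theorem~\ref{thm:W}, an admissible inclusion remains admissible after tensoring with a module that has a KP filtration.

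For $0\le m\le n$ put $\rho_m=\sum_{i=1}^m(m-i)\ve_i$.

\begin{lem}\label{lem:raise}
Let $A$ have a KP filtration, and let $l_1,\dots,l_s\le m$. Then the inclusion
\[
\C_{\rho_m}\T A\T\bigotimes_{i=1}^s\C e_{[l_i]}\ \subseteq\ \C_{\rho_m}\T A\T\bigotimes_{i=1}^s\Lambda^{l_i}E_m
\]
is admissible.
\end{lem}
\begin{proof}
The first $m$ coordinates of $\rho_m$ strictly decrease, so every weight of $\C_{\rho_m}\T\Lambda^lE_m$ is a partition. Thus all composition factors of this module are KP modules, and the inclusion $\C_{\rho_m}\T\C e_{[l]}\subseteq\C_{\rho_m}\T\Lambda^lE_m$ is admissible. Now enlarge the $s$ factors one at a time. At each step the product of the remaining factors has a KP filtration by Theorem~\ref{thm:W}.
\end{proof}

\subsection{Divided difference functors}
Recall that $\partial_kf=(f-s_kf)/(x_k-x_{k+1})$. One has $\partial_k\fS_w=\fS_{ws_k}$ if $w(k)>w(k+1)$, and $\partial_k\fS_w=0$ otherwise.

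For a $B$-module $M$ consider the vector bundle $P_k\times^BM^*$ on $P_k/B\simeq\mathbb P^1$. Let $\cD_kM$ and $\cD^1_kM$ be the duals of its cohomology groups $H^0$ and $H^1$. We use the following standard properties of the Demazure functor $\cD_k$ (see \cite[I.3.4, I.4.8, II.5.2]{J}).
\begin{itemize}
\item[(D1)] The functor $\cD_k$ is left adjoint to restriction from $P_k$ to $B$. The image of the natural map $M\to\cD_kM$ generates $\cD_kM$ under $P_k$.
\item[(D2)] A short exact sequence $0\to L\to M\to N\to0$ gives an exact sequence
\[
0\to\cD_k^1L\to\cD_k^1M\to\cD_k^1N\to\cD_kL\to\cD_kM\to\cD_kN\to0.
\]
\item[(D3)] Both $\cD_k$ and $\cD_k^1$ commute with tensoring by a $P_k$-module.
\item[(D4)] If $\mu_k-\mu_{k+1}\ge-1$, then $\dim\cD_k\C_\mu=\mu_k-\mu_{k+1}+1$ and $\cD_k^1\C_\mu=0$.
\item[(D5)] $\ch\cD_kM-\ch\cD^1_kM=\partial_k(x_k\ch M)$.
\end{itemize}

\begin{lem}\label{lem:sym}
The inclusion $S^dE_k\subseteq S^dE_{k+1}$ extends to an isomorphism $\cD_kS^dE_k\simeq S^dE_{k+1}$.
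\end{lem}
\begin{proof}
The extension exists by (D1). Its image contains $e_{k+1}^{\T d}$, so it is surjective. The module $S^dE_k$ has a filtration with subquotients $S^{d-j}E_{k-1}\T\C_{j\ve_k}$, $0\le j\le d$. By (D2)--(D4),
\[
\dim\cD_kS^dE_k=\sum_{j=0}^d(j+1)\dim S^{d-j}E_{k-1}=\dim S^dE_{k+1}.\qedhere
\]
\end{proof}

Put $\bd_kM=\cD_k(\C_{-\ve_k}\T M)$ and $\bd^1_kM=\cD^1_k(\C_{-\ve_k}\T M)$. By (D3) and (D4), both vanish when $M$ is a $P_k$-module.

\begin{prop}\label{prop:dd}
Let $M$ have a KP filtration. Then $\bd^1_kM=0$, the module $\bd_kM$ has a KP filtration, and $\ch\bd_kM=\partial_k\ch M$. Moreover, $\bd_k$ takes admissible inclusions to admissible inclusions.
\end{prop}
\begin{proof}
By (D2) and (D5), all the claims follow once we show that $\bd_k^1\cS_w=0$ and that $\bd_k\cS_w$ is zero or a KP module.

If $w(k)<w(k+1)$, then $D(w)$ is $k$-full. So $\cS_w$ is a $P_k$-module and both functors vanish on it.

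Let $w(k)>w(k+1)$. The column $a=a_{w(k+1)}$ has maximum $k$; put $l=|a|$. Then $\cS_w\subseteq\Lambda^lE_k\T V$, where $V$ is the tensor product of the modules $\Lambda^{|b|}E$ over the other columns $b$. Consider the exact sequence
\[
0\to\Lambda^lE_{k-1}\T V\to\Lambda^lE_k\T V\xrightarrow{\ \phi\ }\C_{\ve_k}\T\Lambda^{l-1}E_{k-1}\T V\to0.
\]
By (D3) and (D4), $\bd_k^1$ vanishes on its outer terms. By (D2), it vanishes on the middle term and on the submodule $\cS_w$. Hence $\ch\bd_k\cS_w=\partial_k\fS_w=\fS_{ws_k}$.

By (D1), the map $\phi$ induces a $P_k$-homomorphism $\bd_k\cS_w\to\Lambda^{l-1}E_{k-1}\T V$. Its image contains $u_{D'}$, where $D'$ is $D(w)$ with $k$ deleted from $a$. Interchanging rows $k$ and $k+1$ of $D'$ gives $D(ws_k)$. So the image contains $u_{D(ws_k)}$, and therefore contains $\cS_{ws_k}$. Comparing dimensions by Theorem~\ref{thm:KP}, we get $\bd_k\cS_w\simeq\cS_{ws_k}$.
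\end{proof}

\section{Quasi-Rothe diagrams and Schubert expansions}\label{sec:main}

\subsection{Sorted diagrams}
Fix a quasi-Rothe diagram $D$ with a schedule, and fix $d\in\Z_{\ge0}^n$. For a column $a$ and $0\le m\le n$, let $a^{(m)}$ be the column obtained by pushing the boxes in the first $m$ rows to the top:
\[
a^{(m)}=\bigl[\,|a\cap[m]|\,\bigr]\cup(a\setminus[m]).
\]
Let $C_m$ be the diagram consisting of the columns $a^{(m)}$ with $\tau(a)\ge m$, together with $d_i$ copies of $\{i\}$ for each $i>m$. Then $C_0=D\langle d\rangle$. The module $M_{C_m}$ is contained in
\[
A_m=\bigotimes_{\tau(a)\ge m}\Lambda^{|a|}E_{\tau(a)}\ \T\ \bigotimes_{i>m}S^{d_i}E_i .
\]
The module $A_m$ has a KP filtration by Theorem~\ref{thm:W}, and it is a $P_k$-module for every $k<m$. Define
\[
\Theta_m(f)=\partial_{m-1}\cdots\partial_{p_m}\bigl(h_{d_m}(x_1,\dots,x_{p_m})\,x^{\lambda^{(m)}}f\bigr),
\]
where the product of divided differences is empty if $p_m=m$.

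\begin{prop}\label{prop:ind}
For $0\le m\le n$ the inclusion $\C_{\rho_m}\T M_{C_m}\subseteq\C_{\rho_m}\T A_m$ is admissible, and
\begin{equation}\label{eq:ind}
x^{\rho_m}\chi_{C_m}=x^{\lambda^{(m)}}\,\Theta_{m+1}\cdots\Theta_n(x^{\rho_n}).
\end{equation}
\end{prop}
\begin{proof}
We use descending induction on $m$. The columns with $\tau(a)=n$ are free, and the columns of $C_n$ are the corresponding initial segments. So $M_{C_n}\simeq\C_{\lambda^{(n)}}$, and the case $m=n$ follows from Lemma~\ref{lem:raise}.

Assume the claim for some $m\ge1$, and put $p=p_m$. For $p\le k\le m$ let $\sigma_k=s_{k-1}\cdots s_p$. This permutation sends $p$ to $k$ and sends $i$ to $i-1$ for $p<i\le k$. Let $G_k$ be the diagram with the columns $\sigma_k(b)$, $b\in C_m$, and $d_m$ copies of $\{k\}$. Put $\mu^{k}=\rho_m-\ve_p-\dots-\ve_{k-1}$. We show by induction on $k$ that the inclusion
\begin{equation}\label{eq:Gk}
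\C_{\mu^k}\T M_{G_k}\ \subseteq\ \C_{\mu^k}\T A_m\T S^{d_m}E_k
\end{equation}
is admissible and that
\begin{equation}\label{eq:chGk}
x^{\mu^k}\chi_{G_k}=\partial_{k-1}\cdots\partial_p\bigl(h_{d_m}(x_1,\dots,x_p)\,x^{\rho_m}\chi_{C_m}\bigr).
\end{equation}

\emph{Adding the one-box columns.} Every column of $C_m$ meets $[p]$ in an initial segment. By Lemma~\ref{lem:basic}(3), $M_{G_p}=M_{C_m}\T S^{d_m}E_p$. So the case $k=p$ follows by tensoring the inclusion for $m$ with the KP module $S^{d_m}E_p$.

\emph{Moving the row.} Let $p\le k<m$. The coordinates $k$ and $k+1$ of $\mu^{k+1}=\mu^k-\ve_k$ both equal $m-k-1$, so $\C_{\mu^{k+1}}$ is a $P_k$-module. By (D3), for every $B$-module $X$,
\[
\bd_k(\C_{\mu^k}\T X)\simeq\C_{\mu^{k+1}}\T\cD_kX .
\]
Apply $\bd_k$ to \eqref{eq:Gk}. By Proposition~\ref{prop:dd}, property (D3) for $A_m$, and Lemma~\ref{lem:sym}, we obtain an admissible inclusion
\[
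\C_{\mu^{k+1}}\T\cD_kM_{G_k}\ \hookrightarrow\ \C_{\mu^{k+1}}\T A_m\T S^{d_m}E_{k+1}.
\]
By (D1), it identifies $\cD_kM_{G_k}$ with the $P_k$-submodule generated by $u_{G_k}$. This submodule is also generated under $P_k$ by $u_{G_{k+1}}=\pm s_ku_{G_k}$.

The diagram $G_{k+1}$ is $k$-full. Indeed, let $b\in C_m$ and $b\cap[m]=[l]$. If $l<p$, then $\sigma_{k+1}(b)=b$ does not contain $k$. If $l\ge p$, then $\sigma_{k+1}(b)$ contains $k+1$. The columns $\{k+1\}$ are $k$-full as well. By Lemma~\ref{lem:basic}(1), the submodule in question is $M_{G_{k+1}}$. This proves that \eqref{eq:Gk} is admissible for $k+1$. Formula \eqref{eq:chGk} for $k+1$ follows from Proposition~\ref{prop:dd}.

\emph{Adding the columns with $\tau(a)=m-1$.} Let $\tau(a)\ge m$ and $l=|a\cap[m]|$. The permutation $\sigma_m$ fixes $[l]$ if $l<p$, and sends it to $[l-1]\cup\{m\}$ if $l\ge p$. By (S1), this means that $\sigma_m(a^{(m)})=a^{(m-1)}$. Hence $C_{m-1}$ is obtained from $G_m$ by adding the columns $[\,|a|\,]$ for all $a$ with $\tau(a)=m-1$. By Lemma~\ref{lem:basic}(2),
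\[
M_{C_{m-1}}=M_{G_m}\T L,\qquad L=\bigotimes_{\tau(a)=m-1}\C e_{[\,|a|\,]}.
\]
By (S2) and \eqref{eq:lambda}, the weight of $L$ is $\omega_{p-1}+\lambda^{(m-1)}$. Since $\mu^m=\rho_{m-1}+\omega_{p-1}$, we get
\begin{equation}\label{eq:weights}
\C_{\mu^m}\T\C_{\lambda^{(m-1)}}\simeq\C_{\rho_{m-1}}\T L .
\end{equation}
Tensor \eqref{eq:Gk} for $k=m$ with the KP module $\C_{\lambda^{(m-1)}}$. This shows that the first of the inclusions
\[
\C_{\rho_{m-1}}\T M_{C_{m-1}}\ \subseteq\ \C_{\rho_{m-1}}\T A_m\T S^{d_m}E_m\T L\ \subseteq\ \C_{\rho_{m-1}}\T A_{m-1}
\]
is admissible. The second is admissible by Lemma~\ref{lem:raise}, hence so is their composition. Finally, \eqref{eq:weights} gives $x^{\rho_{m-1}}\chi_{C_{m-1}}=x^{\lambda^{(m-1)}}x^{\mu^m}\chi_{G_m}$. Together with \eqref{eq:chGk} for $k=m$, this proves \eqref{eq:ind} for $m-1$.
\end{proof}

The case $m=0$ is our main theorem.

\begin{thm}\label{thm:main}
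Let $D$ be quasi-Rothe and $d\in\Z^n_{\ge0}$. Then $M_{D\langle d\rangle}$ has a KP filtration, and
\[
\chi_{D\langle d\rangle}=\Theta_1\cdots\Theta_n(x^{\rho_n}).
\]
\end{thm}

\subsection{A positive rule for the multiplicities}
Let $t_{ij}$ be the transposition of $i$ and $j$. For a permutation $v$ and integers $k,q$, consider the permutations
\[
v\,t_{i_1j_1}\cdots t_{i_qj_q},\qquad i_s\le k<j_s,
\]
in which each successive transposition increases the length by one. Let $\mathsf H_{k,q}(v)$ be the set of those that have such an expression with $j_1,\dots,j_q$ distinct. Let $\mathsf E_{k,q}(v)$ be the set of those that have one with $i_1,\dots,i_q$ distinct. The Pieri rule \cite{LS,So} states that
\[
h_q(x_1,\dots,x_k)\,\fS_v=\sum_{v'\in\mathsf H_{k,q}(v)}\fS_{v'},\qquad
x_1\cdots x_k\,\fS_v=\sum_{v'\in\mathsf E_{k,k}(v)}\fS_{v'} .
\]

\begin{dfn}
A \emph{chain} for the pair $(D,d)$ with a given schedule is a sequence of permutations that starts at the longest element $w_0\in S_n$ and makes the following steps, for $m=n,n-1,\dots,1$ in turn.
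\begin{enumerate}
\item For each free column $a$ with $\tau(a)=m$, taken in a fixed order, pass from $v$ to an element of $\mathsf E_{|a|,|a|}(v)$.
\item Pass from $v$ to an element of $\mathsf H_{p_m,d_m}(v)$.
\item For $k=p_m,\dots,m-1$, pass from $v$ to $vs_k$. Each of these steps must decrease the length.
\end{enumerate}
\end{dfn}

\begin{cor}\label{cor:rule}
The coefficient of $\fS_w$ in $\chi_{D\langle d\rangle}$, which is the multiplicity of $\cS_w$ in any KP filtration of $M_{D\langle d\rangle}$, equals the number of chains ending at $w$.
\end{cor}
\begin{proof}
We have $x^{\rho_n}=\fS_{w_0}$. Expand the formula of Theorem~\ref{thm:main} by the Pieri rule and by the action of $\partial_k$ on Schubert polynomials.
\end{proof}

\begin{cor}[Anderson's conjecture]\label{cor:Anderson}
If $D$ is transparent, then $M_D$ has a KP filtration, and $\chi_D$ is a nonnegative integer combination of Schubert polynomials.
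\end{cor}
\begin{proof}
By Theorem~\ref{thm:structure}, $D=D_0\langle d\rangle$ with $D_0$ quasi-Rothe. Apply Theorems~\ref{thm:main} and~\ref{thm:KP}.
\end{proof}

The proof of Theorem~\ref{thm:structure} constructs a schedule of $D_0$ using fewer than $n$ moves. Corollary~\ref{cor:rule} then gives the coefficients of $\chi_D$.

\subsection{Further consequences}

\begin{cor}\label{cor:more}
Let $D$ be a transparent diagram, a diagram whose columns are intervals, or a Rothe diagram in which columns may be repeated. Then for every $d$ the module $M_{D\langle d\rangle}$ has a KP filtration, and so does its image under any Schur functor. In particular, the plethysm $s_\nu[\chi_{D\langle d\rangle}]$ is Schubert positive for every partition $\nu$.
\end{cor}
\begin{proof}
The first claim follows from Theorem~\ref{thm:main}, combined with Theorem~\ref{thm:structure} and Examples~\ref{ex:Rothe} and~\ref{ex:other}. The image of a module under a Schur functor is a direct summand of a tensor power, so Theorem~\ref{thm:W} gives the rest.
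\end{proof}

The group $B$ acts by left translations on the polynomial ring $\C[Z]=\C[z_{ij}: j\le i\le n]$.

\begin{cor}\label{cor:ideal}
Let $D$ be quasi-Rothe or transparent. The ideal of $\C[Z]$ generated by $F_D$ is a direct sum of finite-dimensional $B$-modules, each of which has a filtration by duals of KP modules.
\end{cor}
\begin{proof}
Grade $\C[Z]$ by the degrees in the rows of $Z$. The space $F_D$ is homogeneous, and the minors on the set of rows $\{i\}$ are the variables $z_{ij}$. Hence the graded components of the ideal are the spaces $F_{D\langle d\rangle}\simeq M_{D\langle d\rangle}^*$ for $d\in\Z^n_{\ge0}$. Apply Theorem~\ref{thm:main} or Corollary~\ref{cor:more}.
\end{proof}

\appendix
\section{Examples}\label{sec:examples}

\subsection{Interval columns}
Suppose that all columns of $D$ are intervals. Then all $p_m$ equal $1$ and all columns are free. The partition $\lambda^{(m)}$ has one column of length $|a|$ for each $a\in D$ ending in row $m$, and for $d=0$ we get
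\[
\Theta_m(f)=\partial_{m-1}\cdots\partial_1\bigl(x^{\lambda^{(m)}}f\bigr).
\]
Such a diagram need not be transparent. For instance, $D=(\{1,2\},\{2,3\})$ violates Lemma~\ref{lem:border} at $k=2$.

\subsection{A transparent diagram that is not \%-avoiding}
Let
\[
D=(\{1\},\{1\},\{1\},\{1,4\},\{2\}).
\]
The column $\{2\}$ lies strictly between the two boxes of $b=\{1,4\}$, so $D$ is not \%-avoiding for any order of its columns.

We check that $D$ is transparent. A diagram obtained from $D$ by moves can fail to be clear only if $b$ still has two boxes, they are separated by a gap, and the upper one has no one-box column in its row. While the original first row stays above the other box of $b$, its number of one-box columns is at least the size of the gap, and exceeds it if the box of the original second row survives. Every move preserves this property. If the first row passes the other box of $b$, then $b=\{3,4\}$. The box of the second row, if it survives, is then in row $1$, so no later move opens a gap.

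The skipped rows are $2$ and $3$. So $D_0=(\{1\},\{1\},\{1\},\{1,4\})$ and $d=(0,1,0,0)$. The schedule of Theorem~\ref{thm:structure} has
\[
(p_1,p_2,p_3,p_4)=(1,2,2,1),\qquad \lambda^{(1)}=\omega_1,\qquad\lambda^{(2)}=\lambda^{(3)}=0,\qquad\lambda^{(4)}=\omega_2.
\]
Omitting the trivial steps, every chain begins with
\[
4321\to54213\to45213\to42513\to42153\to41253 .
\]
It continues either with $51243\to612435$ or with $42153\to52143$. Therefore
\[
\chi_D=x_1^4(x_1+x_2)(x_2+x_3+x_4)=\fS_{612435}+\fS_{52143}.
\]

\subsection{A clear diagram that is not Schubert positive}
The diagram $D=(\{1\},\{1,4\})$ is clear and \%-avoiding, but
\[
\chi_D=x_1^2(x_2+x_3+x_4)=\fS_{31254}-\fS_{4123}.
\]
It is not transparent, since $s_1D=(\{2,4\})$ is not clear. In terms of schedules, the two skipped rows require two different columns $c_2$ and $c_3$ in (S2), and only the column $\{1\}$ is available.

\end{document}
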